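# Meshes that admit integrable discretizations of the Dym equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex and real Dym equations are shown to have an integrable discretization on a mesh of spacing $w(r)$ if and only if $w$ is proportional to $r$. On any other mesh, including a fixed one, no semi-discrete or fully discrete scheme has a higher symmetry or more than four conservation laws, however wide its stencil. The known nearest-neighbour scheme is proved unique, and the mesh velocity is determined when the spacing is an independent unknown.

## 1 Introduction

This article determines the meshes on which the Dym equation
$$r_t+r^3r_{xxx}=0 \tag{1}$$
can be discretized without losing integrability. All arguments are local and holomorphic, so they cover both the complex equation ($r,x\in\mathbb C$) and the real one.

Let the node with label $y$ lie at $x(y,t)$, and put $w=x_y$ and $v=x_t$. Along the nodes, (1) becomes
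$$r_t=-r^3r_{xxx}+v\,r_x,\qquad w_t=v_y,\qquad \partial_x=w^{-1}\partial_y. \tag{2}$$
A fixed mesh has $w=1$, $v=0$. A spacing $w=w(r)$ has a local velocity whenever $1/w$ is a conserved density of (1), that is, $1/w=\alpha+\beta/r+\gamma/r^2$. The hodograph transformation [2] is the choice
$$w=r,\qquad v=\tfrac12 rr_x^2-r^2r_{xx}, \tag{3}$$
for which $\theta=\log r$ solves the potential mKdV equation $\theta_t+\theta_{yyy}-\frac12\theta_y^3=0$.

Feng, Inoguchi, Kajiwara, Maruno and Ohta [1] discretized (1) on the mesh (3) and found $N$-soliton solutions. After rescaling time, their semi-discrete scheme is
$$\dot r_n=r_n(q_{n+1}+q_n),\qquad q_n=\frac{r_n-r_{n-1}}{r_n+r_{n-1}},\qquad x_{n+1}-x_n=hr_n. \tag{4}$$
With constant parameters and $r=Q^2$, their fully discrete scheme is
$$a\,(Q_n^mQ_{n+1}^m-Q_n^{m+1}Q_{n+1}^{m+1})=b\,(Q_n^mQ_n^{m+1}-Q_{n+1}^mQ_{n+1}^{m+1}), \tag{5}$$
with $x^m_{n+1}-x^m_n=aQ^m_nQ^m_{n+1}$.

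Integrable schemes for related equations, from [3, 4] to the recent fully discrete Camassa–Holm equation [5], also use meshes moved by a hodograph transformation. These constructions establish existence on one mesh. To my knowledge, it has not been decided whether another mesh would serve. Integrable lattices are classified for nearest neighbours [6], but the conditions known for wider stencils [7, 8] have given classifications only in special classes.

We strengthen the existence theorems of [1] to a characterization. Throughout, schemes, symmetries and conservation laws are autonomous, have finite stencils, and are analytic near a constant state $r_*\neq0$.

1. **The spacing is forced.** If $w(r)/r$ is not constant, no scheme has a higher symmetry or more than four conservation laws. If it is constant, (4) and (5) have infinitely many of both (Theorems 2 and 5). Fully discrete schemes may be implicit and have any number of time levels.
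2. **The scheme is forced** in the conservative nearest-neighbour class (Theorem 3).
3. **The velocity is forced.** If the spacing is an independent unknown, one higher Dym flow forces the velocity in (3), under a non-resonance condition (Theorem 4).

The idea is as follows. Small waves on a constant background $r$ have a dispersion relation $\omega(r,\xi)$. One symmetry forces the wave number $\xi(r,\omega)$ to be a conserved density of the limiting equation. It therefore solves a linear differential equation in $r$, and its singularities cannot move with $r$. On a lattice the dispersion curve is algebraic, and this makes $\omega$ independent of $r$. But for (2) we have $\omega\sim-(r/w)^3\xi^3$.

**Remark 1.** The operator identities for symmetries and conservation laws, and the block diagonalization, come from the symmetry approach [6, 7, 9]. Expansions graded by the number of derivatives are used as in [10]. The link between integrability and short waves on a slowly varying background is Kamchatnov's asymptotic integrability [11]. The new step combines such a condition with the algebraicity of lattice dispersion relations.

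## 2 Dispersion relations of long-wave expansions

Let $u=(u_1,\dots,u_p)$, and let $k$ be the field of germs of meromorphic functions at a point $u_*$. Let $\mathcal A$ be the ring of polynomials over $k$ in the $y$-derivatives $u^{(j)}$, $j\ge1$, graded by $\deg u^{(j)}=j$. Write $\mathcal A_j$ for its homogeneous parts and $\hat{\mathcal A}=\prod_j\mathcal A_j$. The total derivative $D$ has kernel $\mathbb C$, and the Euler operator $\mathsf E$ vanishes on its image.

A flow $F\in\hat{\mathcal A}^p$ has an evolutionary derivation $D_F$ and a linearization $F_*$. A *symmetry* is a flow $G$ with $D_FG=D_GF$. Linearizing this identity gives
$$D_F(G_*)-[F_*,G_*]=D_G(F_*). \tag{6}$$
A density $\rho$ is *conserved* if $D_F\rho\in D\hat{\mathcal A}$. We then call $\mathsf E\rho$ a *conservation law*.

Operators are written as symbols, with $\xi$ in place of $D$. A term $g\xi^i$, where $g\in\mathcal A_j$ and $i\in\mathbb Z$, has *degree* $j$ and *height* $2j+i$. Let $\mathcal S$ be the algebra of formal sums of such terms with height bounded below, with product
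$$P\circ P'=\sum_{l\ge0}\frac1{l!}\,\partial_\xi^lP\;D^lP'.$$
The $l$-th term raises both degree and height by $l$. Hence an element $g\xi^e+(\text{greater height})$ with $0\ne g\in k$ is invertible. It also has an $e$-th root if $e\geq1$ and $g^{1/e}\in k$. Both are found recursively in height. We write $P_j$ for the part of degree $j$, and $P=O(j)$ if all parts of lower degree vanish.

Fix $d\ge2$ and a flow $F=K+(\text{higher degree})$ with $K\in\mathcal A_d^p$. Then
$$L:=F_*=\Omega\,\xi^d+(\text{greater height}),\qquad \Omega=\partial K/\partial u^{(d)}.$$
Let $A\in k$ be a simple eigenvalue of $\Omega$, holomorphic and nonzero at $u_*$. The matrix $L_0$ has a corresponding eigenvalue $\omega=A\xi^d+\cdots\in k[[\xi]]$, with spectral projector $\pi$. Put $\lambda=\omega^{1/d}$ and invert this series:
$$\xi=\sum_{i\ge1}\rho_i(u)\lambda^i,\qquad \rho_1=A^{-1/d}. \tag{7}$$

**Lemma 1.** *Suppose that a matrix $M$ over $\mathcal S$ satisfies*
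$$D_FM-[L,M]=O(d+1),\qquad \operatorname{tr}(\pi M_0)\notin\mathbb C. \tag{8}$$
*Then $\operatorname{tr}(\pi M_0)\in\mathbb C((\lambda))$, and every $\rho_i$ is a conserved density of $K$.*

*Proof.* We first reduce to scalar operators. The congruence in (8) is invariant under
$$L\mapsto P^{-1}LP-P^{-1}D_FP,\qquad M\mapsto P^{-1}MP.$$
A matrix $P$ over $k$ brings $\Omega$ to the block form $\operatorname{diag}(A,\Omega')$. Suppose the lowest off-diagonal part $Y$ of $L$ has height $\eta>d$. It is removed by $P=1+Z$, where $Z$ has height $\eta-d$ and $[\Omega,Z]\xi^d=-Y$. This equation is solvable because $A$ is not an eigenvalue of $\Omega'$.

Iterating makes $L$ block diagonal. The upper left entries of $L$ and $M$ then satisfy (8), and their parts of degree zero are $\omega$ and $\operatorname{tr}(\pi M_0)$. So we may take $L$ and $M$ scalar.

Expand series in $\lambda$ instead of $\xi$. The derivation $\tilde D=D-(D\omega/\omega_\xi)\partial_\xi$ annihilates $\lambda$, so it acts as $D$ on the coefficients. For $N=O(j)$, the product formula gives
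$$[L,N]=O(j+1),\qquad [L,N]_{j+1}=\omega_\xi\,\tilde DN_j. \tag{9}$$
Since $D_FM=O(d)$, we have $[L,M]=O(d)$. By (9), $\tilde DM_0=0$. Thus $M_0=\psi(\lambda)$ with $\psi\in\mathbb C((\lambda))$ and $\psi'\ne0$.

Put $N=M-\psi(L^{1/d})$, where the series converges in height. Then $N=O(1)$ and $[L,N]=[L,M]$. As $D$ is injective in positive degree, (9) gives $N=O(d-1)$. The part of degree $d$ of (8) now reads
$$\omega_\xi\,\tilde DN_{d-1}=\psi'(\lambda)\,D_K\lambda.$$
Applying $D_K$ to (7) at fixed $\xi$ gives $\sum(D_K\rho_i)\lambda^i=-D_K\lambda/\lambda_\xi$. Since $\omega_\xi=d\lambda^{d-1}\lambda_\xi$, we obtain
$$\sum_i(D_K\rho_i)\lambda^i=-\frac{d\,\lambda^{d-1}}{\psi'(\lambda)}\,\tilde DN_{d-1}.$$
Every coefficient on the right is a total derivative. ∎

Put $z=e^\xi$. We say that $\omega$ is of *lattice type* if all the quotients $\omega_{u_\alpha}/\omega_\xi$ are algebraic over $k(z)$. This holds if $\omega+c\xi$ or $e^{\omega+c\xi}$ is algebraic over $k(z)$ for some constant $c$.

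**Lemma 2.** *Let $\omega$ be of lattice type, and let $X$ be a vector field in $u$ with coefficients in $k$. Suppose that $\sum_{j=0}^sc_jX^{j+1}\rho_i=0$ for all $i$, where $c_j\in k$ and $c_s\neq0$. Then $X\rho_i=0$ for all $i$.*

*Proof.* Put
$$f=\sum_i(X\rho_i)\lambda^i=-X\omega/\omega_\xi,\qquad \delta=X+f\partial_\xi.$$
Then $\delta\lambda=0$, so
$$\sum_{j=0}^sc_j\,\delta^jf=0. \tag{10}$$
The field $E=k(z,f)\subset k((\xi))$ is a function field of one variable over $k$. The derivations $X$ and $\partial_\xi$ preserve $k(z)$, and hence its finite extension $E$. So $\delta$ preserves $E$, and $f=\delta z/z$.

Take any place of $E$ over $k$, with local parameter $\tau\in E$. It embeds $E$ in $k'((\tau))$ for a finite extension $k'$ of $k$. Extend $X$ to $k'$, and let $X_0$ be its action on the coefficients of Laurent series. Then $\delta=X_0+(\delta\tau)\partial_\tau$ on $E$, because both sides agree on $k(\tau)$. There are two cases.

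- If $\operatorname{ord}\delta\tau\ge1$, then $\delta$ does not lower orders. So $f=\delta z/z$ is regular at the place.
- If $\operatorname{ord}\delta\tau\le0$, then $\delta$ strictly lowers the order of every element with a pole. If $f$ had a pole, the last term of (10) would have a higher pole than all the others, which is impossible.

So $f$ has no poles and is algebraic over $k$. As $k$ is algebraically closed in $k((\xi))$, we have $f\in k$. Since $f$ vanishes at $\xi=0$, it is zero. ∎

**Lemma 3.** *Let $\omega$ be of lattice type, and let every $\rho_i$ be a conserved density of $K$. Then every column $X=\sum_\alpha\Omega_{\alpha\beta}\,\partial/\partial u_\alpha$ of $\Omega$ annihilates every $\rho_i$. In particular, if $p=1$ then $A$ is constant.*

*Proof.* Consider the $\beta$-th component of $\mathsf E(D_K\rho)=0$ for a function $\rho(u)$. Derivatives of $\rho$ of order $d+1$ arise only from the term $(-D)^d(X\rho)$. They appear there as $(-1)^d\,u_y^\sigma\,X\partial^\sigma\rho$ with $|\sigma|=d$, times multinomial coefficients.

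The coefficient of $u_y^\sigma$ therefore expresses $X\partial^\sigma\rho$ as a $k$-linear combination of derivatives of $\rho$ of order at most $d$. The coefficients do not depend on $\rho$. So the finite-dimensional $k$-space spanned by the sequences $(\partial^\sigma\rho_i)_{i\ge1}$, $|\sigma|\le d$, is invariant under $X$. The sequences $(X^j\rho_i)_{i}$, $j\ge1$, are then linearly dependent, and Lemma 2 applies. ∎

**Theorem 1.** *Let $p=1$. Suppose that $\omega$ is of lattice type and that $A$ is not constant. Then every symmetry of $F$ is a linear combination of $u_y$ and $F$. The conservation laws of $F$ form a finite-dimensional space, of dimension at most four if $d=3$.*

*Proof.* **Symmetries.** Let $G=G_e+(\text{higher degree})$ be a nonzero symmetry. Then $G_e$ commutes with $K$, and we apply (6) to this pair. If $e=0$, its part of degree zero gives $A'G_0=0$, which is excluded.

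For $e\ge1$, let $u^{(s)}$ be the highest derivative in $G_e$, and put $g=\partial G_e/\partial u^{(s)}$. The part of degree $e-s+1$ gives
$$dA\,Dg-s\,g\,DA=\begin{cases}0,&s\ge2,\\-A'G_e,&s=1.\end{cases}$$
If $s\ge2$, then $g=CA^{s/d}$ with $C$ constant, so $s=e$. If $s=1$, then $G_e$ is a function of $u$ times $u_y^e$. The terms in $u_{yy}$ force $e=1$, and then $g$ is constant.

After subtracting multiples of $u_y$ and $F$, we therefore have either $G=0$ or
$$G_*=CA^{e/d}\xi^e+(\text{greater height}),\qquad C\neq0,\quad e\ge2,\quad e\ne d.$$
If $e>d$, then $M=G_*$ satisfies (8), by (6). Lemmas 1 and 3 make $A$ constant, a contradiction.

If $e<d$, apply Lemma 1 to the flow $G$ with $M=F_*$. It shows that $\omega$ is a series with constant coefficients in $(G_*)_0^{1/e}$. So $(G_*)_0$ has the same quotient of derivatives as $\omega$ and is of lattice type. Lemma 3 makes $A^{e/d}$ constant, again a contradiction.

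**Conservation laws.** A conservation law $\gamma=\gamma_e+(\text{higher degree})$ satisfies $D_F\gamma+L^\dagger\gamma=0$, and $R=\gamma_*$ is self-adjoint. Linearization gives
$$D_FR+RL+L^\dagger R=O(e), \tag{11}$$
because the coefficients of the remaining operator are derivatives of multiples of $\gamma$.

Let $e\ge1$. The order $s$ of $\gamma_e$ is even by self-adjointness, so $s\geq2$. Put $g=\partial\gamma_e/\partial u^{(s)}$, and use (11) for the pair $K,\gamma_e$. Its part of degree $e-s$ shows that $d$ is odd. Its part of degree $e-s+1$ gives
$$dA\,Dg=\Bigl(2\,\frac{\partial K}{\partial u^{(d-1)}}+(s-d)DA\Bigr)g.$$
The bracket is a function of $u$ times $u_y$. So $g$ depends on $u$ alone and is fixed up to a constant factor, and $s=e$. Thus the leading terms of a given degree $e\ge1$ span at most one dimension, and none occur for odd $e$. Moreover $R=g\xi^e+(\text{greater height})$ is invertible.

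Suppose two laws have leading degrees $d<e_1<e_2$, with linearizations $R_1,R_2$. By (11), $M=R_1^{-1}R_2$ satisfies (8), and Lemmas 1 and 3 give a contradiction. So the degrees above $d$ contribute at most one dimension in total.

For $e=0$, the condition $\mathsf E(\gamma_0K)=0$ contains a linear differential equation of order $d$ for $\gamma_0$. This proves finite dimensionality.

For $d=3$, write $K=Au_{yyy}+Bu_yu_{yy}+B_1u_y^3$. Integration by parts reduces the condition to
$$(A\gamma_0)''-(B\gamma_0)'+2B_1\gamma_0=0.$$
The degrees $e=0$, $e=2$ and $e>3$ therefore contribute at most $2+1+1$ dimensions. ∎

## 3 Semi-discrete analogues of the complex and real Dym equations

Consider a scheme
$$\dot r_n=\Phi(r_{n-l},\dots,r_{n+l}). \tag{12}$$
A symmetry is a lattice flow commuting with (12). A density is conserved if its time derivative is a total difference. Conservation laws are counted through the variational derivatives of their densities.

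The *long-wave expansion* $\hat g\in\hat{\mathcal A}$ of a lattice function $g$ is obtained by substituting $T^ir$ for $r_{n+i}$, where $T=e^D$. It respects commutators and variational derivatives. It is also injective. Indeed, on polynomials of degree $2l$ in $y$ the substitution is an invertible linear change of variables, and $\hat g$ becomes the Taylor series of $g$.

We say that (12) *discretizes the Dym equation on the mesh $w(r)$*, where $w(r_*)\ne0$, if
$$\hat\Phi=c\,r_y+\kappa\,(-r^3r_{xxx}+v\,r_x)+(\text{higher degree}). \tag{13}$$
Here $c$ and $\kappa\ne0$ are constants, and $v\in\mathcal A_2$ is such that (2) holds. This is ordinary consistency. For $y=nh$, a term of degree $j$ carries the factor $h^j$. The scheme thus tends to (2) once the uniform drift $c$ is removed and time is rescaled by $\kappa h^3$.

**Lemma 4.** *Let $\hat\Phi=c\,r_y+K+(\text{higher degree})$, where $K\in\mathcal A_d$ and $d\ge2$. Suppose that $A=\partial K/\partial r^{(d)}$ is not constant and $A(r_*)\ne0$. Then every symmetry of (12) is a multiple of $\Phi$. The scheme has finitely many independent conservation laws, and at most four if $d=3$.*

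*Proof.* The flow $F=\hat\Phi-c\,r_y$ has the same symmetries and conservation laws as $\hat\Phi$. Its dispersion relation is $\omega=\sum_i\Phi_iz^i-c\xi$, where $\Phi_i=\partial\Phi/\partial r_{n+i}$ on the constant state $r$. This is of lattice type, so Theorem 1 applies.

A lattice symmetry $G$ therefore satisfies $\hat G=\alpha r_y+\beta\hat\Phi$. Comparing the parts of degree zero of the linearizations shows that $\alpha\xi$ is a Laurent polynomial in $e^\xi$. Hence $\alpha=0$, and $G=\beta\Phi$ by injectivity.

Since $T-1$ is divisible by $D$, conserved densities expand to conserved densities. Injectivity preserves the independence of their variational derivatives. ∎

**Theorem 2.** *(i) If $w/r$ is not constant, a scheme that discretizes the Dym equation on the mesh $w$ has no symmetry other than its own multiples, and at most four independent conservation laws.*

*(ii) If $w/r$ is constant, some scheme on this mesh has infinitely many independent symmetries and conservation laws.*

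*Proof.* In (13) we have $A=-\kappa(r/w)^3$, so (i) follows from Lemma 4.

For (ii) we check that the scheme (4) of [1] has the stated properties. A constant factor in $w$ only changes $\kappa$, so take $w=r$. With $\theta=\log r$ we have $q_n=\tanh\frac12(\theta_n-\theta_{n-1})$, and (4) expands to
$$\theta_t=\theta_y+\tfrac16\bigl(\theta_{yyy}-\tfrac12\theta_y^3\bigr)+\cdots.$$
This is (13) with $c=1$ and $\kappa=-1/6$.

The variable $q_n$ solves the modified Volterra lattice $\dot q_n=\frac12(1-q_n^2)(q_{n+1}-q_{n-1})$. This lattice has polynomial conserved densities $H$ of arbitrarily high order [6]. Each generates a symmetry
$$\partial_\tau q_n=\tfrac12(1-q_n^2)(g_{n+1}-g_{n-1}),\qquad g_n=(1-q_n^2)\,\frac{\delta H}{\delta q_n}.$$
The densities pull back to (4), and the symmetries lift to $\partial_\tau\theta_n=g_{n+1}+g_n$. The commutator of such a lift with (4) leaves $q$ fixed, so it is a constant in the variable $\theta$. It vanishes at $q=0$, and hence identically. ∎

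**Remark 2.** Explicit dependence on the step size does not restore a symmetry. Let $\Phi(h;\cdot)$ and a symmetry $G(h;\cdot)$ be holomorphic at $h=0$, with $\Phi(0;\cdot)$ as in (i). Then $G=\beta_0\Phi$ at $h=0$, so $(G-\beta_0\Phi)/h$ is again such a symmetry. Iteration gives $G=\beta(h)\Phi$.

**Remark 3.** Lemma 4 also excludes integrable fixed-mesh schemes for the higher flows of the Dym hierarchy, and for the Wadati–Konno–Ichikawa equation $r_t=\bigl((1+r^2)^{-3/2}r_x\bigr)_{xx}$.

On the mesh $x_{n+1}-x_n=hr_n$, let each node move according to its two adjacent values, $\dot x_n=hf(r_{n-1},r_n)$. Then
$$\dot r_n=f(r_n,r_{n+1})-f(r_{n-1},r_n). \tag{14}$$
The next result is of the kind contained in Yamilov's classification [6]. We give a direct proof that needs only one symmetry.

**Theorem 3.** *Let (14) discretize the Dym equation on the mesh $w=r$. Suppose it has a symmetry involving sites at distance at least two on each side of $n$. Then (14) is (4), up to the scale of time.*

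*Proof.* Subscripts on $f$ denote partial derivatives. We have $\hat\Phi=2\sinh(D/2)\,f(T^{-1/2}r,T^{1/2}r)$. The parts of degrees one and two of (13) give $f_1=f_2=c/2$ on the diagonal. Hence $f_{11}=f_{22}=-f_{12}$ there.

The velocity (3) equals $\frac32r_y^2/r-r_{yy}$, so the part of degree three is
$$D\bigl(\tfrac c6r_{yy}-\tfrac12f_{12}r_y^2\bigr)=\kappa D\bigl(\tfrac32r_y^2/r-r_{yy}\bigr).$$
Thus $c=-6\kappa\ne0$ and $f_{12}(r,r)=c/(2r)$.

We use the first canonical integrability condition [6; 7, §3]. It states that a symmetry of a nearest-neighbour lattice involving some $r_{n+i}$ with $i\ge2$ makes $\log(\partial\Phi/\partial r_{n+1})$ conserved, and likewise on the left. So $\log f_2$ and $\log f_1$ are conserved densities.

Let $P$ be either of them, and let $r_-,r,r_+$ be consecutive values. Modulo total differences, the time derivative of $P$ is
$$\bigl(P_1(r,r_+)+P_2(r_-,r)\bigr)\bigl(f(r,r_+)-f(r_-,r)\bigr).$$
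A total difference on three consecutive sites is annihilated by $\partial^2/\partial r_-\partial r_+$. Hence
$$\frac{P_{12}(r_-,r)}{f_1(r_-,r)}=\frac{P_{12}(r,r_+)}{f_2(r,r_+)},$$
and both sides equal a function $\chi(r)$. It follows that $\chi(r_+)f_1(r,r_+)=\chi(r)f_2(r,r_+)$. Differentiating in $r_+$ on the diagonal gives $\chi'=-2\chi/r$.

If $\chi\ne0$ for either choice of $P$, then $r^2f_1=r_+^2f_2$. So $f$ is a function of $1/r+1/r_+$, and its values on the diagonal give
$$f=\frac{2c\,rr_+}{r+r_+}+\text{const}.$$
Then (14) is $c$ times (4).

Otherwise $f_1$ and $f_2$ are both products of functions of one variable. Their data on the diagonal give $f_1=cr_+/(2r)$ and $f_2=cr/(2r_+)$. These have different mixed derivatives, a contradiction. ∎

Now let the spacing be an independent unknown, $x_{n+1}-x_n=hw_n$. Consider a lattice system for $(r_n,w_n)$ whose expansion is $\kappa K+(\text{higher degree})$. Here $\kappa\neq0$, $K$ is the right-hand side of (2), and $v\in\mathcal A_2$ is an arbitrary velocity depending on $r$ and $w$.

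We say that the system *retains a higher Dym flow* if it has a symmetry whose expansion begins in a degree $e>3$, with a leading $r$-component that contains $r^{(e)}$ but not $w^{(e)}$. A higher Dym flow has this form along nodes moving with any velocity in $\mathcal A_{e-1}$.

**Theorem 4.** *Suppose that the system retains a higher Dym flow, and that $\partial v/\partial w_{yy}\not\equiv-(r/w)^3$. Then $v=\frac12rr_x^2-r^2r_{xx}$, and $K$ leaves $w/r$ constant in time.*

*Proof.* Here
$$\Omega=\kappa\begin{pmatrix}-(r/w)^3&0\\ \partial v/\partial r_{yy}&\partial v/\partial w_{yy}\end{pmatrix},$$
so $A=-\kappa(r/w)^3$ is a simple eigenvalue, with left eigenvector $(1,0)$. The branch $\omega$ is an eigenvalue of a matrix of Laurent polynomials in $z$, so it is of lattice type.

Let $M$ be the linearization of the expanded symmetry. The coefficient of $\xi^e$ in $\operatorname{tr}(\pi M_0)$ is the nonzero coefficient of $r^{(e)}$ in the leading $r$-component. By (6) and Lemma 1, all $\rho_i$ are conserved by $K$.

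Use $r$ and $a=w/r$ as coordinates, and note that $\rho_1$ is a constant multiple of $a$. By Lemma 3, the first column of $\Omega$ is a nonzero vector field annihilating all $\rho_i$. So $\rho_i=\rho_i(a)$. By Lemma 2 with $X=\partial_a$, the functions $g=\rho_i'$ satisfy no common nontrivial linear differential equation over $k$.

Put $J=D_Ka\in\mathcal A_3$. Then $\mathsf E(gJ)=0$ for all these $g$. If $J\ne0$, one of the following cases holds.

- $J$ depends on $r$ or its derivatives, the highest being $r^{(j)}$ with $j\geq0$. In $\mathsf E_r(gJ)$, the highest derivative $g^{(j)}$ has coefficient $(-a_y)^j\,\partial J/\partial r^{(j)}\neq0$.
- $J$ depends only on $a$ and its derivatives, the highest being $a^{(j)}$ with $j\ge2$. In $\mathsf E_a(gJ)$, the highest derivative $g^{(j)}$ has coefficient $(-a_y)^j\,\partial J/\partial a^{(j)}\neq0$.
- $J$ is a function of $a$ times $a_y^3$. In $\mathsf E_a(gJ)$, the highest derivative $g'$ has coefficient $-2J$.

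In each case the coefficient of a suitable monomial is a nontrivial differential equation for $g$. So $J=0$. By (2),
$$J=w\,\partial_x\bigl(v/r+rr_{xx}-\tfrac12r_x^2\bigr).$$
The bracket is homogeneous of degree two, so it vanishes. ∎

**Remark 4.** The case $v=0$ shows that a non-uniform fixed mesh cannot retain a higher Dym flow either. The frozen ratio $w/r$ corresponds to the arbitrary lattice parameters $a_n$ allowed in [1].

## 4 Fully discrete analogues of the complex and real Dym equations

Consider a scheme
$$\Phi\bigl(r^{m+j}_{n+i}:\ |i|,|j|\le l\bigr)=0 \tag{15}$$
satisfied by constant states. Let $\Phi_{ij}(r)$ be the partial derivatives of $\Phi$ on such a state. We assume $\sum j\,\Phi_{ij}(r_*)\ne0$, which says that (15) determines a first time derivative for slowly varying data.

A lattice function $G$ is a symmetry if the linearization of $\Phi$ along $G$ vanishes on solutions. A density is conserved if its difference in $m$ equals a difference in $n$ on solutions. Here "on solutions" means on the common complex zeros, near the constant state, of finitely many shifts of $\Phi$.

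**Lemma 5.** *There is a unique $H\in\hat{\mathcal A}$ without a term of degree zero such that*
$$\Phi(T^iS^jr)=0,\qquad S=\exp D_H. \tag{16}$$
*The series $\mu=\exp\bigl((H_*)_0\bigr)$ is algebraic over $k(z)$. The substitution $r^{m+j}_{n+i}\mapsto T^iS^jr$ takes symmetries and conserved densities of (15) to symmetries and conserved densities of $H$.*

*Proof.* The part of degree $e$ of (16) is $(\sum j\Phi_{ij})H_e$ plus terms in $H_1,\dots,H_{e-1}$. This determines $H$. The part of degree zero of the linearization of (16) is
$$\sum\Phi_{ij}(r)z^i\mu^j=0,$$
which is a nontrivial equation for $\mu$.

Denote the substitution by a hat. If a function vanishes on solutions, some power of it lies in the ideal generated by shifts of $\Phi$, by the analytic Nullstellensatz. As $\hat{\mathcal A}$ has no zero divisors, its expansion is zero.

Let $\hat\Phi_{ij}$ be the expansion of $\partial\Phi/\partial r_{n+i}^{m+j}$. A symmetry then satisfies $\sum\hat\Phi_{ij}T^iS^j\hat G=0$. Subtracting this from $D_{\hat G}$ applied to (16) gives
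$$\sum\hat\Phi_{ij}\,T^i\,[D_{\hat G},S^j]\,r=0.$$
Suppose the commutator of the flows $\hat G$ and $H$ had a nonzero lowest term $C$. The lowest term on the left would then be $(\sum j\Phi_{ij})C\ne0$. So the flows commute.

A conserved density satisfies $(S-1)\hat\rho\in D\hat{\mathcal A}$. The operator $(S-1)/D_H$ is invertible and commutes with $D$, so $D_H\hat\rho\in D\hat{\mathcal A}$. ∎

The flow $H$ is the modified equation of the scheme. We say that (15) *discretizes the Dym equation on the mesh $w(r)$* if $H$ has the form (13).

**Theorem 5.** *(i) Let $w/r$ be non-constant, and let (15) discretize the Dym equation on the mesh $w$. Then every symmetry has $\hat G=0$, and the conservation laws $\mathsf E\hat\rho$ span at most four dimensions. In particular, among functions of one time level there is no nonzero symmetry, and there are at most four independent conservation laws.*

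*(ii) If $w/r$ is constant, some scheme on this mesh has infinitely many independent symmetries and conservation laws, each involving one time level.*

*Proof.* (i) The flow $H-c\,r_y$ has dispersion relation $\log\mu-c\xi$, which is of lattice type by Lemma 5. Theorem 1 bounds the conservation laws and gives $\hat G=\alpha r_y+\beta H$.

The part of degree zero of $\hat G_*$ is a Laurent polynomial $\Gamma$ in $z$ and $\mu$, and it equals $\alpha\xi+\beta\log\mu$. Hence, in the function field $k(z,\mu)$ over $k$,
$$d\Gamma=\alpha\,\frac{dz}z+\beta\,\frac{d\mu}\mu .$$
The right side has at most simple poles, whereas a pole of $\Gamma$ would give $d\Gamma$ a multiple pole. So $\Gamma$ is independent of $\xi$. Since $\log\mu=c\xi+A\xi^3+\cdots$ with $A\ne0$, we get $\beta=0$ and then $\alpha=0$. For functions of one time level, the expansion is injective by Section 3.

(ii) Take the scheme (5) of [1] with $ab(a^2-b^2)\ne0$, and put $\sigma=b/a$. In terms of $\theta=\log r$ it reads
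$$(\sigma-1)\tanh\frac{\theta_{n+1}^{m+1}-\theta_n^m}4=(\sigma+1)\tanh\frac{\theta_n^{m+1}-\theta_{n+1}^m}4 .$$
Expansion about the centre of the cell gives the modified equation
$$\theta_t=\sigma\theta_y+\frac{\sigma(\sigma^2-1)}{12}\bigl(\theta_{yyy}-\tfrac12\theta_y^3\bigr)+\cdots,$$
which has the form (13) with $w=r$.

The substitution $Q_n^m=\mathrm i^{\,n+m}U_n^m$ turns (5) into the Adler–Bobenko–Suris equation H3 with $\delta=0$. That equation has infinite hierarchies of symmetries and conserved densities on one time level [12]. They are homogeneous in $U$, and singular only where some $U_n$ or $U_{n+1}-U_{n-1}$ vanishes. They are therefore autonomous in $Q$ and analytic near nonzero constant $Q$. ∎

**Remark 5.** The fixed-mesh scheme
$$\dot r_n=-\tfrac12r_n^3\,(r_{n+2}-2r_{n+1}+2r_{n-1}-r_{n-2})$$
conserves $\sum r_n^{-1}$ and $\sum r_n^{-2}$. I do not know whether three or four conservation laws can occur on a fixed mesh. The theorems do not cover schemes with infinite stencils, such as spectral methods, or schemes singular on all constant states.

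## References

1. B.-F. Feng, J. Inoguchi, K. Kajiwara, K. Maruno, Y. Ohta, Integrable discretizations of the Dym equation, arXiv:1403.6196.
2. S. Kawamoto, An exact transformation from the Harry Dym equation to the modified KdV equation, J. Phys. Soc. Japan 54 (1985) 2055.
3. B.-F. Feng, J. Inoguchi, K. Kajiwara, K. Maruno, Y. Ohta, Discrete integrable systems and hodograph transformations arising from motions of discrete plane curves, J. Phys. A 44 (2011) 395201.
4. B.-F. Feng, K. Maruno, Y. Ohta, Self-adaptive moving mesh schemes for short pulse type equations and their Lax pairs, arXiv:1403.6191.
5. Y. Tanaka, K. Maruno, Y. Ohta, Integrable full discretization of the Camassa–Holm equation, arXiv:2612.12174.
6. R. Yamilov, Symmetries as integrability criteria for differential difference equations, J. Phys. A 39 (2006) R541.
7. V. E. Adler, Necessary integrability conditions for evolutionary lattice equations, arXiv:1406.1522.
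8. A. V. Mikhailov, V. S. Novikov, J. P. Wang, Perturbative symmetry approach for differential-difference equations, arXiv:2108.11837.
9. A. V. Mikhailov, A. B. Shabat, R. I. Yamilov, The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems, Russian Math. Surveys 42:4 (1987) 1.
10. B. Dubrovin, On Hamiltonian perturbations of hyperbolic systems of conservation laws, II, Comm. Math. Phys. 267 (2006) 117.
11. A. M. Kamchatnov, Asymptotic integrability of nonlinear wave equations, arXiv:2407.04244.
12. P. Xenitidis, Symmetry algebra of discrete KdV equations and corresponding differential-difference equations of Volterra type, arXiv:1105.4779.
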